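# Scaling of Shannon entropy fluctuations separates chaotic from regular motion in curved spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

Cao, Huang and Zhang found numerically that the Shannon entropy of the radial histogram of an orbit fluctuates more strongly between time windows when the orbit is chaotic. We prove a quantitative form of this criterion for charged particles around magnetized black holes, at any spin and field strength. For almost every choice of bins and sampling step, the standard deviation of the entropy over windows of $N$ samples is $O(N^{-3/4+\epsilon})$ on periodic orbits and on quasiperiodic orbits with almost every frequency ratio. It is at least of order $N^{-1/2}$ on almost every bound orbit that has a positive Lyapunov exponent and visits two or more bins. The lower bound assumes no mixing rate and no central limit theorem, so it includes sticky orbits. We also obtain a consistent test that uses only two windows. Finally, for almost every bound orbit visiting two bins, the series of entropies of long windows has a positive entropy rate if and only if the Lyapunov exponent is positive.

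## 1 Introduction

Shannon entropy [1] measures the spread of a probability distribution. A single orbit defines such a distribution through the time that it spends in different regions, and entropies of orbital data have long served as chaos indicators in dynamical astronomy [2].

Black holes in external magnetic fields are a natural setting for these indicators. In the Wald field [3], numerical integrations show regular and chaotic orbits of charged particles side by side [4]. Cao, Huang and Zhang [5] cut such orbits into 200 windows of $5\times10^4$ samples and computed the entropy of the radial histogram in each window. In four spacetimes, the standard deviation and the mean absolute deviation of these entropies were larger for chaotic orbits, and their Fourier spectra were richer. The margin can be small. For the Einstein-æther black hole, they report standard deviations of $0.0072$ for an island chain and $0.0139$ for a chaotic orbit. The method has since been applied to other black holes [6] and supplemented by mutual information [7] and a time-reversed entropy [8]. The evidence for these indicators is numerical.

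For related single-orbit indicators, the regular side is better understood than the chaotic side. Weighted Birkhoff averages provably converge fast on Diophantine tori [9], while their use as a chaos test in [10] rests on the observed slow convergence for chaotic orbits. Block fluctuations of the arclength have been used to classify orbits by fitted exponents near $1$ and $1/2$ [11]. The 0-1 test has been justified under hypotheses on correlations or spectra [12]. Closest to our setting, Cao, Wang and Zhang [13] prove that a turning-point discrepancy is bounded on suitable tori. For chaotic orbits they assume a functional central limit theorem with nonzero variance, and they point out that sticky motion or a weakly coupled observable may violate this assumption.

In this paper we overcome both difficulties for the entropy indicator of [5]. We use the branch points of occupation times at turning radii to show that the entropy cannot decouple from the chaotic motion. We then bound its fluctuations from below by exchanging orbit segments, which needs no information on the decay of correlations. To our knowledge, this is the first proof of the entropy fluctuation criterion.

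Section 2 describes the spacetimes, and Section 3 states the results. Section 4 estimates the effect of discrete sampling. Sections 5 and 6 treat regular and chaotic orbits, and Section 7 gives the conclusions.

## 2 Charged particles around magnetized black holes

We set $G=c=1$ and take unit masses for the black hole and the particle. At fixed energy $E$ and angular momentum $L$, the motion in proper time $\tau$ is governed by

$$
\mathcal H=\tfrac12g^{rr}p_r^2+\tfrac12g^{\theta\theta}p_\theta^2+V(r,\theta)=-\tfrac12 . \tag{1}
$$

We assume only that $g^{rr}>0$, $g^{\theta\theta}>0$ and $V$ are real analytic for $r>r_h$ and $0<\theta<\pi$, where $r_h$ is the horizon radius. This holds for the Kerr black hole in the Wald field. It also holds for the conformal-scalar, brane-world and Einstein-æther black holes of [5]. For these, with magnetic parameter $b$ and model parameter $f_2$,

$$
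g^{rr}=1-\frac2r+\frac{f_2}{r^2},\qquad g^{\theta\theta}=\frac1{r^2},\qquad
V=-\frac{E^2}{2g^{rr}}+\frac{\left[L-\frac b2(r^2-f_2)\sin^2\theta\right]^2}{2r^2\sin^2\theta}.
$$

Let $M$ be the three-dimensional surface (1) with any equilibria removed. The flow $\phi_\tau$ preserves the Liouville measure on $M$. We use the following terms.

- An orbit is *bound* if it stays in a compact subset of $M$.
- A bound orbit is *chaotic* if its largest Lyapunov exponent $\lambda$ is positive.
- A bound orbit is *regular* if $r(\tau)=R(\vartheta+\tau\omega)$, where $R$ is a Lipschitz function on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $\alpha=\omega_2/\omega_1$ is irrational.

Regular orbits include those on KAM tori and on tori in island chains. They also include periodic orbits, for which $R$ depends on one angle and $\alpha$ can be chosen freely.

We need two facts about the radial motion. Put $Q=-(1+2V)/g^{\theta\theta}$. At a point with $p_r=0$, the constraint and Hamilton's equations give

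$$
p_\theta^2=Q,\qquad \dot p_r=\tfrac12g^{\theta\theta}\partial_rQ . \tag{2}
$$

**(F1)** *For fixed $\rho$, a compact part of $\{r=\rho,\ p_r=0\}\subset M$ can be covered by $O(1/\epsilon)$ balls of radius $\epsilon$.*

Indeed, it lies on the piecewise monotone graphs $p_\theta=\pm\sqrt{Q(\rho,\theta)}$.

**(F2)** *If the bound orbits have positive measure, at most countably many radii carry an orbit of constant $r$.*

On an orbit with $r\equiv\rho$, the angle $\theta$ is not constant. Equation (2) and analyticity then give $\partial_rQ(\rho,\cdot)\equiv0$. Uncountably many such radii would force $\partial_rQ\equiv0$. The null set $\{p_r=0\}$ would then be invariant, and $r$ would be strictly monotone on every other orbit. This contradicts Poincaré recurrence.

## 3 Chaos detection by entropy fluctuations

Divide the radial axis into bins $[c_{j-1},c_j)$ with edges $c_j=c_0+jw$, and choose a sampling step $\Delta>0$. We call $(c_0,w,\Delta)$ the *grid*. For $z\in M$, let $f(z)$ be the vector whose $j$th component is $1$ if $r(z)$ lies in bin $j$ and $0$ otherwise. The sampled and time-weighted histograms are

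$$
\hat p_N(z)=\frac1N\sum_{n=0}^{N-1}f(\phi_{n\Delta}z),\qquad
\bar p_T(z)=\frac1T\int_0^Tf(\phi_\tau z)\,d\tau .
$$

With $H(p)=-\sum_jp_j\ln p_j$, write $\hat H_N=H(\hat p_N)$ and $\bar H_T=H(\bar p_T)$. The *entropy series* studied in [5] is

$$
h_k=\hat H_N(\phi_{kN\Delta}z),\qquad k=0,1,2,\dots
$$

Let $\mathrm{SD}_N$ and $\mathrm{MAD}_N$ be its standard deviation and mean absolute deviation in the limit of many windows. They satisfy $\mathrm{MAD}_N\le \mathrm{SD}_N$. We also consider the difference between two consecutive windows,

$$
D_T(z)=\bar H_T(z)-\bar H_T(\phi_Tz).
$$

A number $\alpha$ is of *Roth type* if $\inf_{n\ge1}n^{1+\epsilon}\operatorname{dist}(n\alpha,\mathbb Z)>0$ for every $\epsilon>0$. Almost every number is of this type.

**Theorem 1.** *Fix a regular orbit. For almost every grid and every $\epsilon>0$, there is a constant $C$ such that*

$$
\mathrm{SD}_N\le CN^{-3/4+\epsilon},\qquad |D_T|\le CT^{-1+\epsilon}. \tag{3}
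$$

*These bounds hold for all $N,T\ge1$ if the orbit is periodic or $\alpha$ is of Roth type. For every other $\alpha$, they hold along sequences $N,T\to\infty$. In all cases the entropy series has a pure point power spectrum.*

Up to a null set, the chaotic orbits form at most countably many ergodic components of positive measure (Section 6.1). We write $\mu$ for the normalized Liouville measure on one of them.

**Theorem 2.** *For almost every grid, Liouville-almost every chaotic orbit that visits at least two bins satisfies*

$$
\liminf_{N\to\infty}\sqrt N\,\mathrm{SD}_N\ \ge\ \liminf_{N\to\infty}\sqrt N\,\mathrm{MAD}_N>0 . \tag{4}
$$

*Moreover, on each component that occupies at least two bins, there is a constant $C$ such that*

$$
\limsup_{T\to\infty}\ \mu\{|D_T|<\epsilon T^{-1/2}\}\le C\epsilon\qquad\text{for all }\epsilon>0. \tag{5}
$$

Equations (3) and (5) give a test that needs only two windows: **declare the orbit chaotic when $|D_T|>T^{-3/4}$.** For a periodic orbit or a regular orbit of Roth type, the answer is correct for all large $T$. On each component in Theorem 2, the probability of a wrong answer tends to zero.

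The last result covers almost every bound orbit, including any that are neither regular nor chaotic. The entropy series takes finitely many values. Its *entropy rate* is the limit, as $n\to\infty$, of $1/n$ times the Shannon entropy of the long-run frequencies of the blocks $(h_k,\dots,h_{k+n-1})$.

**Theorem 3.** *For almost every grid, the following holds for Liouville-almost every bound orbit that visits at least two bins.*

1. *If $\lambda=0$, the entropy series has zero entropy rate for every $N$.*
2. *If $\lambda>0$, then for all large $N$ it has a positive entropy rate, and the absolutely continuous part of its power spectrum has total power at least $1/(CN)$, with $C$ independent of $N$.*

## 4 The effect of the sampling step

Whenever $N$ and $T$ appear together, we take $T=N\Delta$. Then

$$
\bar p_T=\frac1\Delta\int_0^\Delta\hat p_N\circ\phi_s\,ds . \tag{6}
$$

Fix the bins and an invariant probability measure that occupies finitely many of them. Put

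$$
e_N=\sup_{0\le s\le\Delta}\|\hat p_N\circ\phi_s-\bar p_T\|_{L^2}.
$$

**Lemma 1.** *For almost every $\Delta$ and every $\epsilon>0$:*

*(a) $e_N=O(N^{-1/2+\epsilon})$.*

*(b) $e_N=O(N^{-3/4+\epsilon})$ if the flow is linear on $\mathbb T^2$ and the Fourier coefficients $a_k$ of $f$ satisfy $\sum_k|a_k|^{2\zeta}<\infty$ for all $\zeta>2/3$.*

*Proof.* In the spectral representation of the flow, $\hat p_N\circ\phi_s-\bar p_T$ is obtained from $f$ by the multiplier

$$
\Big(\frac1N\sum_{n=0}^{N-1}e^{in\Omega\Delta}\Big)\Big(e^{i\Omega s}-\frac1\Delta\int_0^\Delta e^{i\Omega s'}ds'\Big).
$$

Its modulus is at most $\min\{2,G(\Omega\Delta)/N\}$, where $G(u)=\min\{2,|u|\}/|\sin(u/2)|$. The function $G$ is bounded near zero and has first-order singularities at the other multiples of $2\pi$. Hence, for $0<\beta<1$, we have $\int_0^XG^\beta\,du\le C_\beta X$ for all $X>0$. By rescaling,

$$
\int_0^{X}G(\Omega\Delta)^\beta\,d\Delta\le C_\beta X\qquad\text{uniformly in }\Omega. \tag{7}
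$$

Let $\varsigma$ be the sum of the spectral measures of the components of $f$. Then

$$
e_N^2\le4N^{-\beta}\int G(\Omega\Delta)^\beta\,d\varsigma(\Omega).
$$

By (7) and Fubini's theorem, the integral is finite for almost every $\Delta$. Letting $\beta\to1$ along a sequence proves (a).

For (b), take $2/3<\zeta<1$. Subadditivity of $u\mapsto u^\zeta$ gives

$$
e_N^{2\zeta}\le4N^{-\beta}\sum_k|a_k|^{2\zeta}\,G(2\pi\Delta\,k\cdot\omega)^\beta .
$$

The sum is again finite for almost every $\Delta$. Now let $\beta\to1$ and $\zeta\to2/3$ along sequences. ∎

## 5 Shannon entropy of regular orbits

We prove Theorem 1, regarding $f$ as a function on $\mathbb T^2$ with mean $p$. The exponent $3/4$ agrees with the $N^{1/4}$ discrepancy found by Dolgopyat and Fayad for planar convex sets [14]. For such sets, the much smaller discrepancy in continuous time is also known [14, 15]. We do not need convexity.

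By Banach's indicatrix formula, the number of solutions of $R=c$ on a coordinate circle, integrated over $c$, is the variation of $R$ on that circle. Thus almost every $c$ satisfies

$$
\int_0^1\#\{y:R(x,y)=c\}\,dx+\int_0^1\#\{x:R(x,y)=c\}\,dy<\infty . \tag{8}
$$

For almost every grid, all edges satisfy (8) and differ from the extreme values of $R$. Every bin that meets the range of $R$ then has $p_j>0$. Since $H$ is bounded on histograms supported in these bins and is smooth near $p$,

$$
|H(p')-H(p)|\le C|p'-p| \tag{9}
$$

for every such histogram $p'$.

**The time-weighted histogram.** We may take $\omega_1>0$. By (8), the function $J(y)=\int_0^1f(x,y+\alpha x)\,dx$ has bounded variation. Its mean is $p$. Splitting the window into complete turns of the first angle gives

$$
T(\bar p_T-p)=\frac1{\omega_1}\sum_{i=0}^{n-1}\big(J(y+i\alpha)-p\big)+O(1),\qquad n=\lfloor\omega_1T\rfloor ,
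$$

where $y$ depends on the starting point.

For $\alpha$ of Roth type, the first $n$ points $i\alpha$ have discrepancy $O(n^{-1+\epsilon})$. Koksma's inequality then bounds the sum by $O(n^\epsilon)$ [16, Ch. 2, Theorems 3.2 and 5.1]. For any irrational $\alpha$, the Denjoy–Koksma inequality bounds it by the variation of $J$ whenever $n$ is a continued-fraction denominator of $\alpha$ [17]. Hence, uniformly in the starting point,

$$
|\bar p_T-p|\le CT^{-1+\epsilon}. \tag{10}
$$

In the first case this holds for all $T\ge1$. In the second it holds when $\omega_1T$ is within a bounded distance of a denominator, which includes infinitely many values $T=N\Delta$. Equations (9) and (10) give the bound on $D_T$.

**The sampled histogram.** By (8), translating $f$ by $h$ in either coordinate direction changes it by $O(|h|)$ in $L^1$. The components of $f$ are indicators, so the squared $L^2$ change is also $O(|h|)$. Parseval's identity with $h=1/(4K)$ yields

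$$
\sum_{K\le|k|_\infty<2K}|a_k|^2\le C/K.
$$

By Hölder's inequality, the sum of $|a_k|^{2\zeta}$ over this shell is $O(K^{2-3\zeta})$ for $\zeta<1$. This is summable over dyadic $K$ when $\zeta>2/3$. Lemma 1(b), together with (9) and (10), now gives

$$
\|\hat H_N-H(p)\|_{L^2(\mathbb T^2)}\le CN^{-3/4+\epsilon}.
$$

For all but countably many $\Delta$, translation by $N\Delta\omega$ is uniquely ergodic for every $N$. The function $\hat H_N$ is Riemann integrable, because the level sets in (8) are closed and null. The long-run moments and autocorrelations of $h_k$ are therefore the corresponding torus averages, for every starting point. This proves the bound on $\mathrm{SD}_N$ and the pure point spectrum. ∎

## 6 Shannon entropy of chaotic orbits

We first find two periodic orbits whose histograms affect the entropy differently. Replacing a long passage near one by a passage near the other raises the entropy of a window by at least $1/T$. A typical window offers of order $T$ independent replacements, which spreads its entropy over a range of order $T^{-1/2}$.

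### 6.1 Symbolic description of the motion

We use the following results of Pesin [18], Lima and Sarig [19], and Ledrappier, Lima and Sarig [20]. Up to a null set, the chaotic orbits form at most countably many ergodic components of positive measure. Each normalized component $\mu$ has compact support $\Lambda$ and the following properties.

**(P1)** The flow is either Bernoulli or the product of a Bernoulli flow and a circle rotation. In the second case the rotation is the Pinsker factor, that is, the largest factor of zero entropy.

**(P2)** There is a transitive two-sided Markov shift $(\Sigma,\sigma)$ on a countable alphabet, with an ergodic invariant probability $\nu$ of full support. There are Hölder maps $\pi:\Sigma\to\Lambda$ and $t:\Sigma\to[t_{\min},t_{\max}]\subset(0,\infty)$ such that $\pi\sigma x=\phi_{t(x)}\pi x$. The measure $\mu$ is the image, under $(x,s)\mapsto\phi_s\pi x$, of the normalized measure $d\nu\,ds$ on $0\le s<t(x)$.

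**(P3)** Let $\nu^+$ be the law of $x^+=(x_0,x_1,\dots)$. There are $0<\kappa<1$ and a positive function $g$ such that $|\ln g(x^+)-\ln g(y^+)|\le C\kappa^k$ whenever the first $k\ge2$ symbols agree. For a word $u$ and a measurable set $Y$ of sequences that may follow it,

$$
\nu^+\{uy:y\in Y\}=\int_Yg_u\,d\nu^+,\qquad g_u(y)=\prod_{i=0}^{|u|-1}g(\sigma^i(uy)). \tag{11}
$$

The cited theorems concern nonvanishing vector fields on closed three-manifolds. To apply them, enclose a compact invariant set in the interior of a compact submanifold of $M$, and double each component that has a boundary. The vector field extends to the double without zeros, because the Euler characteristic vanishes.

The Liouville measure on the chaotic part of the invariant set is absolutely continuous, so it obeys Pesin's entropy formula [18, 21]. By Ruelle's inequality [22], it is an equilibrium measure for the geometric potential. Theorem 1.4 of [20] gives the components and (P1). Section 8 of [20] lifts each component to an equilibrium measure of a bounded Hölder potential on the coding of [19], and Section 3 of [20] then gives (P2) and (P3). Countably many compact invariant sets exhaust the bound orbits.

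We now fix one component. Since $\Lambda$ is the closure of an orbit, $r(\Lambda)$ is an interval $[r_{\min},r_{\max}]$. It has positive length because $\mu$ is absolutely continuous, and each of its open subintervals has positive probability.

### 6.2 Turning radii of periodic orbits

A periodic orbit is *coded* if it comes from a periodic sequence in $\Sigma$. Its *turning radii* are the values of $r$ at which $p_r=0$. By analyticity there are finitely many.

**Lemma 2.** *There are coded periodic orbits $\gamma_1,\gamma_2,\dots$ whose sets of turning radii are pairwise disjoint and whose radial ranges tend to $[r_{\min},r_{\max}]$.*

*Proof.* By induction, it suffices to find an orbit of nearly full range with no turning radius in a given finite set $Z_0$. Put

$$
K=\{z\in\Lambda:p_r=0,\ r\in Z_0\},\qquad d(x)=\min_{0\le s\le t_{\max}}\operatorname{dist}(\phi_s\pi x,K),
$$

with $d\equiv1$ if $K$ is empty. After increasing $\kappa<1$ if necessary, we have $|d(x)-d(y)|\le C_0\kappa^k$ whenever $x_i=y_i$ for $|i|\le k$.

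A ball of radius $\epsilon$ sweeps out a volume $O(\epsilon^2)$ in bounded time. The density of $\mu$ is bounded, so (F1) and (P2) give $\nu\{d\le\epsilon\}\le C\epsilon$. By a union bound, the set

$$
\mathcal G=\{x:\ d(\sigma^ix)>C_0\kappa^{k+|i|}\text{ for all }i\in\mathbb Z\}
$$

has positive measure for large $k$.

By ergodicity and recurrence, we can choose $x\in\mathcal G$ with a dense forward orbit, and arbitrarily large $n$ such that $\sigma^nx\in\mathcal G$ and $x_{n+i}=x_i$ for $|i|\le k$. Let $y$ be the periodic sequence that repeats $x_0\dots x_{n-1}$. It agrees with $x$ on $[-k,n+k]$. For $0\le i<n$, it follows that

$$
d(\sigma^iy)\ge d(\sigma^ix)-C_0\kappa^{k+\min(i,n-i)}>0 ,
$$

where the last step uses either $x\in\mathcal G$ or $\sigma^nx\in\mathcal G$. Thus the orbit coded by $y$ avoids $K$.

The orbit of $\pi x$ comes arbitrarily close to both extreme radii at arbitrarily large indices $i$. For $n>2i$, the periodic orbit is within $O(\kappa^i)$ of it there. Its range can therefore be made as nearly full as required. ∎

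### 6.3 Independence of the periodic histograms

Let $p=\int f\,d\mu$, restricted to the occupied bins. Let $p^\gamma$ be the time-weighted histogram of a periodic orbit $\gamma$ over one period. The next lemma provides a periodic obstruction in the sense of Livšic [23].

**Lemma 3.** *For all but countably many $w$, and for each such $w$ all but countably many $c_0$, the following holds. No edge equals $r_{\min}$, $r_{\max}$ or a radius from (F2). If $\mu$ occupies $m\ge2$ bins, there are coded periodic orbits $\gamma,\gamma'$ with*

$$
\nabla H(p)\cdot(p^{\gamma'}-p^\gamma)>0 . \tag{12}
$$

*Proof.* Let $Z$ be the countable set consisting of $r_{\min}$, $r_{\max}$, the radii from (F2), and the turning radii of all the $\gamma_i$. Take $w$ such that no nonzero integer multiple of $w$ is a difference of two elements of $Z$. Take $c_0\notin Z+w\mathbb Z$.

Relabel the edges inside $(r_{\min},r_{\max})$ as $c_1,\dots,c_{m-1}$. By Lemma 2 we may assume that $\gamma_1,\dots,\gamma_m$ cross all of them. Let $F_i(c)$ be the fraction of its period that $\gamma_i$ spends in $r<c$. We claim that

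$$
\det\big(F_i(c_1+s),\dots,F_i(c_{m-1}+s),\,1\big)_{i=1}^m \tag{13}
$$

does not vanish identically near $s=0$.

Near $s=0$, the entry $F_i(c_j+s)$ is analytic, with derivative

$$
\frac1{\operatorname{period}(\gamma_i)}\sum_{\text{crossings of }c_j+s}\frac1{|\dot r|}. \tag{14}
$$

Follow each crossing of $c_j$ along the orbit, in the direction of increasing $r$, until $\dot r$ first vanishes. Let $\rho_{ij}$ be the smallest radius at which this happens, and put $s_{ij}=\rho_{ij}-c_j>0$.

The crossing times continue analytically along $[0,s_{ij})$ and remain bounded, and so does the entry. The derivative of this continuation tends to $+\infty$ at $s_{ij}$, because all terms of (14) are positive and at least one diverges. A bounded meromorphic function is analytic, so the entry has no meromorphic continuation through $s_{ij}$.

The numbers $s_{ij}$ are distinct. An equality $s_{ij}=s_{i'j'}$ forces $j=j'$ by the choice of $w$, and then $i=i'$ by Lemma 2.

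We show by induction on the size that no square minor of (13) containing the last column vanishes identically. This is clear for size one. In a larger minor, take the entry with the smallest $s_{ij}$ and write

$$
\text{minor}=F_i(c_j+s)\,X(s)+Y(s).
$$

Both $X$ and $Y$ continue analytically beyond $s_{ij}$, and the cofactor $X$ is not identically zero by induction. If the minor vanished identically, $-Y/X$ would continue the entry meromorphically through $s_{ij}$. This proves the claim.

Consequently, after any sufficiently small shift $s\ne0$ of the bins, the vectors $p^{\gamma_1},\dots,p^{\gamma_m}$ form a basis of $\mathbb R^m$. Also $p_1=\mu\{r<c_1+s\}$ is strictly increasing in $s$, so $p$ is not uniform for small $s\neq0$. The offsets outside $Z+w\mathbb Z$ at which either property fails are therefore isolated from each other, and hence countable.

For the remaining offsets, $\nabla H(p)=(-\ln p_j-1)_j$ is not a multiple of $(1,\dots,1)$. It cannot then have the same scalar product with every member of a basis of probability vectors. This gives (12). ∎

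We fix such bins, with $m\ge2$. Choose $\delta>0$ and an open ball $\mathcal B$ about $p$ in the probability simplex on which $\nabla H$ is bounded and $\nabla H\cdot(p^{\gamma'}-p^\gamma)\ge\delta$.

### 6.4 Exchange of orbit segments

We first show that the occupation vector

$$
v(x)=\int_0^{t(x)}f(\phi_s\pi x)\,ds
$$

is Hölder continuous, although $f$ is discontinuous.

No orbit has $r\equiv c_j$. By analyticity and compactness, there is $k_0\ge1$ such that the time derivatives of $r-c_j$ of orders $0,\dots,k_0$ have maximum modulus bounded away from zero on $\Lambda$. An orbit segment of duration $t_{\max}$ therefore splits into boundedly many intervals, on each of which one of these derivatives is bounded away from zero.

If $|F^{(k)}|\ge1$ on an interval, with $k\ge1$, then $\{|F|\le\epsilon\}$ has length at most $C_k\epsilon^{1/k}$ [24]. Thus the segment spends a time $O(\epsilon^{1/k_0})$ within $\epsilon$ of an edge. Two $\epsilon$-close segments can lie in different bins only during that time. This proves the Hölder property.

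For a word $u$, put $v(u)=\sum_{i<|u|}v(\sigma^ix)$, where $x^+$ begins with $u$. By the Hölder property, the choice of $x$ affects this by $O(1)$, uniformly in $u$. The duration $t(u)$ is the sum of the components of $v(u)$. Writing $S_\tau(x)=\int_0^\tau f(\phi_s\pi x)\,ds$, we have

$$
v(uu')=v(u)+v(u')+O(1),\qquad S_\tau(x)=v(u)+O\big(1+|\tau-t(u)|\big), \tag{15}
$$

the second relation holding for any initial word $u$ of $x^+$.

Fix a symbol $o$. For large $\ell$, form a word $A$ from a fixed path leading from $o$ to the code of $\gamma$, many repetitions of that code, and a fixed path back. Thus $A$ begins with $o$ and may be followed by $o$. Form $B$ from $\gamma'$ in the same way. Choose the numbers of repetitions so that both durations are $\ell+O(1)$. Then

$$
v(A)=\ell p^\gamma+O(1),\qquad v(B)=\ell p^{\gamma'}+O(1).
$$

Suppose that $x^+=uAy$ and $x'^+=uBy$, and that $\tau$ exceeds the durations of $uA$ and $uB$. Applying (15) with the same initial part of $y$ in both sequences gives

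$$
S_\tau(x')-S_\tau(x)=\ell\,(p^{\gamma'}-p^\gamma)+O(1). \tag{16}
$$

The error is uniform in $\ell$, $u$, $y$, $\tau$ and the two pasts.

Now let $x'^+$ arise from $x^+$ by $d\ge1$ successive replacements $A\to B$, each lying entirely before time $T$. Put $z=\phi_s\pi x$ and $z'=\phi_{s'}\pi x'$, with $0\le s,s'\le t_{\max}$. We use (16) at $\tau=T$ and $\tau=2T$. The occupation vector of the first window changes by $d\ell(p^{\gamma'}-p^\gamma)+O(d)$, and that of the second changes by $O(d)$. If both window histograms of $z$ and of $z'$ lie in $\mathcal B$, the mean value theorem gives

$$
T\,[D_T(z')-D_T(z)]\ \ge\ d\,(\ell\delta-C)\ \ge\ d , \tag{17}
$$

provided $\ell$ is large enough.

For large $\ell$, neither of $A$ and $B$ is an initial part of the other, since their nearly equal durations would otherwise give $v(B)-v(A)=O(1)$. We fix $\ell$ with both properties. Constants may depend on it from now on.

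### 6.5 The difference between two windows

The choices between $A$ and $B$ at different places are correlated. We remove the correlation with the random-bond representation of Edwards and Sokal [25], and then apply Erdős's argument for the Littlewood–Offord problem [26]. We order $\{0,1\}^n$ coordinatewise.

**Lemma 4.** *Let $P$ be a probability on $\{0,1\}^n$ with*

$$
P(\eta)\propto\exp\sum_{i\le j}\Phi_{ij}(\eta_i,\dots,\eta_j),\qquad0\le\Phi_{ij}\le C_1\kappa^{j-i}.
$$

*If any two comparable points of a set $\mathcal E$ differ in at most $d$ coordinates, then*

$$
P(\mathcal E)\le C(d+1)n^{-1/2}+o(1)\qquad(n\to\infty).
$$

*The constant and the error term depend only on $C_1$ and $\kappa$.*

*Proof.* Given $\eta$, mark each interval $[i,j]$ independently with probability $1-e^{-\Phi_{ij}(\eta)}$. The joint weight of $\eta$ and the marks is proportional to $\prod_{\text{marked}}(e^{\Phi_{ij}(\eta)}-1)$. It does not involve the coordinates that no marked interval covers. Given the marks and the covered coordinates, the uncovered coordinates are therefore independent fair bits.

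The marks are dominated by independent marks on the intervals of $\mathbb Z$ with probabilities $1-\exp(-C_1\kappa^{j-i})$. In that stationary ergodic process, a site is uncovered with probability

$$
\chi=\exp\Big(-C_1\sum_{k\ge0}(k+1)\kappa^k\Big)>0.
$$

Hence the number $n'$ of uncovered coordinates is at least $\chi n/2$ with probability $1-o(1)$.

In the resulting cube $\{0,1\}^{n'}$, the set $\mathcal E$ has no chain of more than $d+1$ points. It is thus a union of at most $d+1$ antichains. By Sperner's theorem, each has probability at most $2^{-n'}\binom{n'}{\lfloor n'/2\rfloor}\le n'^{-1/2}$. ∎

We now prove (5) in three steps.

**Step 1: locating the exchanges.** Almost every $x^+$ consists of an initial word without $o$, followed by *loops*. Each loop begins with $o$ and ends just before the next $o$. Read the loops one at a time. End a *block* as soon as the loops read form $A$, form $B$, or cease to be an initial string of loops of either word. Then start the next block.

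Each block contains a bounded number of loops, and any concatenation of blocks is parsed back into the same blocks. Displaying the first $n$ blocks equal to $A$ or $B$, we write

$$
x^+=u_0W_1u_1W_2\cdots u_{n-1}W_n\,y,\qquad W_i\in\{A,B\}. \tag{18}
$$

All $2^n$ choices of the $W_i$ are admissible and have the same data $(u_0,\dots,u_{n-1},y)$. We identify them with a cube $\{0,1\}^n$, writing $0$ for $A$ and $1$ for $B$.

By (P3), $g_u(y)/g_u(y')$ is bounded uniformly in $u$ when $y$ and $y'$ begin with $o$. By (11), the next block therefore equals $A$ with conditional probability bounded below, whatever has been read. With probability $1-o(1)$, the first $n$ displayed blocks thus occur within $Cn$ loops. By the ergodic theorem for visits to $o$, they occur within $C'n$ symbols with probability $1-o(1)$.

Call a cube *short* if $\sum|u_i|\le C'n$. Short cubes have total probability $1-o(1)$. Take $n=\lfloor c_*T\rfloor$, with a constant $c_*>0$ so small that in every member of every short cube, $W_n$ ends before time $T$.

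**Step 2: the law on a cube.** By (11), the conditional probability of $\eta\in\{0,1\}^n$ is proportional to

$$
g_{u_0W_1\cdots W_n}(y)=\exp\sum_{i=1}^n\Psi_i(\eta_i,\dots,\eta_n),
$$

where $\Psi_i$ is the sum of $\ln g$ over the positions in $u_{i-1}W_i$.

The oscillation of $\Psi_i$ over the cube is bounded uniformly in the data. For positions in $u_{i-1}$, this follows by summing the estimate in (P3), since both $A$ and $B$ begin with $o$. For positions in $W_i$, only finitely many initial pairs of symbols occur, and $\ln g$ is bounded for each pair.

If two points of the cube agree in coordinates $i,\dots,j$, their sequences agree from the start of $u_{i-1}$ until at least $j-i+1$ symbols after $W_i$. Their values of $\Psi_i$ then differ by at most $C\kappa^{j-i}$. Up to a constant, $\Psi_i$ is therefore the sum over $j\ge i$ of the terms

$$
\Psi_i(\eta_i,\dots,\eta_j,0,\dots,0)-\Psi_i(\eta_i,\dots,\eta_{j-1},0,\dots,0)=O(\kappa^{j-i}).
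$$

After adding constants to make these terms nonnegative, we can apply Lemma 4 uniformly in the data.

**Step 3: counting.** Let $\mathcal E_T$ be the set of $x^+$ for which some past and some $s\in[0,t(x))$ give a point $z=\phi_s\pi x$ with both window histograms in $\mathcal B$ and $|D_T(z)|<\epsilon T^{-1/2}$. This set is open, and hence measurable. By the ergodic theorem, both histograms lie in $\mathcal B$ with probability $1-o(1)$. Therefore

$$
\mu\{|D_T|<\epsilon T^{-1/2}\}\le\frac{t_{\max}}{t_{\min}}\,\nu^+(\mathcal E_T)+o(1).
$$

By (17), two comparable members of $\mathcal E_T$ in a short cube differ in at most $2\epsilon\sqrt T$ coordinates. Lemma 4 gives

$$
\nu^+(\mathcal E_T)\le C\,\frac{2\epsilon\sqrt T+1}{\sqrt{\lfloor c_*T\rfloor}}+o(1).
$$

This proves (5). ∎

### 6.6 The sampled entropy and its spectrum

Choose $\Delta$ so that Lemma 1(a) holds and $\phi_{N\Delta}$ is ergodic for every $N$. By (P1), the second condition excludes only countably many steps. Define

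$$
\tilde H_N=\frac1\Delta\int_0^\Delta\hat H_N\circ\phi_s\,ds .
$$

Write $\hat p^s=\hat p_N\circ\phi_s$ and $\bar p=\bar p_T$. The set on which $\bar p_j\ge p_j/2$ for all $j$ has measure tending to one. On this set, (6) and $\ln u\le u-1$ give

$$
0\le\bar H_T-\tilde H_N=\frac1\Delta\int_0^\Delta\sum_j\hat p^s_j\ln\frac{\hat p^s_j}{\bar p_j}\,ds
\le\frac1\Delta\int_0^\Delta\sum_j\frac{(\hat p_j^s-\bar p_j)^2}{\bar p_j}\,ds .
$$

The integral of the right side over that set is $O(e_N^2)=o(N^{-1/2})$. Hence $\sqrt N(\bar H_T-\tilde H_N)\to0$ in probability.

Let $T'=T+O(1)$. Moving a window by a bounded time changes its time-weighted histogram by $O(1/T)$ and its entropy by $O(\ln T/T)$. It follows that

$$
\sqrt N\,\big(\tilde H_N-\tilde H_N\circ\phi_{T'}-D_T\big)\to0\quad\text{in probability}.
$$

Fix $\epsilon$ so that the right side of (5) is below $1/2$. Averaging along the flow does not increase the $L^1$ norm, so for all large $N$,

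$$
\|\hat H_N-\hat H_N\circ\phi_{T'}\|_{L^1}\ \ge\ \|\tilde H_N-\tilde H_N\circ\phi_{T'}\|_{L^1}\ \ge\ C^{-1}N^{-1/2}. \tag{19}
$$

**Completion of Theorem 2.** By ergodicity of $\phi_{N\Delta}$, almost every orbit has $\mathrm{MAD}_N=\|\hat H_N-\int\hat H_N\,d\mu\|_{L^1}$ for all $N$. The left side of (19) is at most twice this number, which proves (4). There are only countably many components, so almost every grid works for all of them. ∎

**Proof of Theorem 3.** On a chaotic component, let $Y_N$ be $\hat H_N$ minus its conditional expectation on the rotation factor of (P1). If there is no rotation, subtract the mean. Take $T'$ to be the multiple of the rotation period nearest to $T$, or $T'=T$ if there is no rotation. The subtracted term is invariant under $\phi_{T'}$, so (19) gives

$$
\|Y_N\|_{L^2}^2\ge\|Y_N\|_{L^1}^2\ge\frac1{4C^2N}.
$$

A Bernoulli map has Lebesgue spectrum on functions of mean zero. By the product structure in (P1), the spectral measure of $Y_N$ under $\phi_T$ is therefore absolutely continuous. The subtracted term is orthogonal to all translates of $Y_N$ and has pure point spectrum. This proves the bound on the power.

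Since $Y_N\ne0$, the finite-valued function $\hat H_N$ is not measurable with respect to the Pinsker factor. The series that it generates thus has a positive entropy rate.

On the set of bound orbits with $\lambda=0$, Ruelle's inequality [22] shows that almost every ergodic component of $\phi_{N\Delta}$ has zero entropy. The block frequencies of almost every orbit are those of its component, so its entropy series has zero entropy rate. ∎

## 7 Conclusions

We have proved that the entropy fluctuations observed in [5] distinguish chaos from order through their dependence on the window length. They are $O(N^{-3/4+\epsilon})$ for typical regular orbits and at least of order $N^{-1/2}$ for almost every chaotic orbit that visits two bins. For any fixed pair of such orbits, the ratio of the standard deviations grows at least as fast as $N^{1/4-\epsilon}$. With time-weighted histograms the regular exponent improves to $1$, and two windows suffice for a consistent test. The spectra also differ in kind: regular orbits give only lines, while chaotic orbits give a continuous part.

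The exponent $1/2$ is exact whenever the sampled bin indicators have summable autocorrelations, since (9) then gives $\mathrm{SD}_N=O(N^{-1/2})$. The proofs use neither the value $-1/2$ in (1) nor any special role of the coordinate $r$. They therefore apply equally to bound photon orbits and to the histograms of $\cos\theta$ used in [8].

The results are asymptotic and concern exact orbits. Their constants depend on the orbit and the grid, so they give no universal threshold at a fixed window length. We have not proved that the chaotic orbits of a particular black hole fill a positive volume, as the numerical sections in [4, 5] suggest. Wherever they do, the entropy fluctuations detect almost all of them.
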